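\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\expi}{{\rm ex}_{\Pi}}

\title{A short proof of the Mubayi--Terry theorems on locally sparse multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can the product of the edge multiplicities of an $n$-vertex multigraph be, if no $s$ vertices span more than $q$ edges? Mubayi and Terry answered this question, exactly or asymptotically, for $a\binom s2-\frac s2\le q\le a\binom s2+s-2$, and proved the corresponding uniqueness and stability statements. We give a self-contained proof of these results by means of five short lemmas. It uses no removal lemma and no induction on $s$. In the Tur\'an-type case, uniqueness and stability come from a single estimate: for large $n$, a multigraph whose product is $e^{-L}$ times the maximum differs from an extremal one in $O(n\sqrt L)$ pairs.
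\end{abstract}

\section{Introduction}

Throughout, $G=(V,w)$ denotes a \emph{multigraph} on $V=[n]$, so that $w$ assigns a nonnegative integer \emph{multiplicity} to each pair of vertices. Simple graphs are identified with their edge sets.

\begin{definition}
We call $G$ an \emph{$(s,q)$-graph} if the multiplicities inside any $s$ vertices add up to at most $q$. Write $F(n,s,q)$ for the family of $(s,q)$-graphs on $[n]$, and put
\[
P(G)=\prod_{xy\in\binom V2}w(xy),\qquad
\expi(n,s,q)=\max_{G\in F(n,s,q)}P(G),\qquad
\expi(s,q)=\lim_{n\to\infty}\expi(n,s,q)^{1/\binom n2}.
\]
The members of $F(n,s,q)$ that attain the maximum form the set $\calP(n,s,q)$.
\end{definition}

The largest \emph{sum} of multiplicities in an $(s,q)$-graph was studied by Bondy and Tuza~\cite{BT} and by F\"uredi and K\"undgen~\cite{FK}, following work of Dirac~\cite{Dirac} on simple graphs. Mubayi and Terry~\cite{MT415} showed that the largest \emph{product} governs the number of $(s,q)$-graphs. In~\cite{MT} they solved the product problem for an interval of about $3s/2$ residues of $q$ modulo $\binom s2$. Their two theorems for this interval are the subject of this paper. (Their separate result for $(s,q)=(4,9)$ and their enumeration results are not treated here.)

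The proof in~\cite{MT} takes the bounds on sums from~\cite{BT,Dirac,FK}. For uniqueness and stability it adds two inductions with multiplicative error terms, one of them on both $s$ and $n$. It also uses Tur\'an's theorem, the Erd\H os--Simonovits stability theorem, a removal lemma, and a bound for hypergraphs without large matchings. Day, Falgas-Ravry and Treglown~\cite[Theorem 3.10]{DFT} later extended the exact result in the Tur\'an-type case to more pairs $(s,q)$, for large $n$. Their method deletes vertices of low product-degree and steps down in $s$. Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS} determined $\expi(s,q)$ in much wider ranges, with stability results when the typical multiplicity is large.

In our proof, products occur in just one inequality (Lemma~\ref{chord}). It shows that the loss in $\log P(G)$ controls two additive quantities: the loss in the sum, and the distance of the multiplicities from two consecutive integers. The first of these then bounds the cost of deleting all the unwanted cliques, which is why no removal lemma is needed. All the bounds on sums are proved along the way, so none of the results mentioned above is assumed.

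Several ingredients are known. Lemma~\ref{chord} is a quantitative form of the integer AM--GM inequality used in~\cite{MT,DFT}. Lemma~\ref{average} is the averaging argument of~\cite{Dirac,KNS}, applied to integer weights as in~\cite{FK}. The statement of Lemma~\ref{sparse} is the bound that~\cite{MT} quotes from~\cite{BT,FK}. The idea of examining a dense set that cannot be extended appears in the proof of~\cite[Theorem 4(b)]{MT}, and Lemma~\ref{delete} is an additive relative of~\cite[Theorem 6.1]{DFT}. Lemma~\ref{furedi} and its proof are due to F\"uredi~\cite{Furedi}, who builds on Erd\H os's degree majorization argument.

\section{Main Results}

For multigraphs $G,G'$ on $[n]$, let $\Delta(G,G')$ be the set of pairs whose multiplicities differ. We say that $G$ is \emph{$\delta$-close} to $G'$ if $|\Delta(G,G')|\le\delta n^2$. For a simple graph $J$ on $[n]$ and an integer $h\ge1$, let $M_h(J)$ be the multigraph with multiplicity $h+1$ on the edges of $J$ and $h$ elsewhere. Then
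\begin{equation}\label{construction}
P(M_h(J))=h^{\binom n2}\Big(\frac{h+1}{h}\Big)^{|J|},
\end{equation}
and $M_h(J)$ is an $(s,h\binom s2+b)$-graph exactly when any $s$ vertices span at most $b$ edges of $J$.

\subsection{The case $q=a\binom s2+b$ with $0\le b\le s-2$}

\begin{definition}
Let $\mathbb U_a(n)=M_a(\emptyset)$. Let $\mathbb U_{k,a}(n)$ consist of the multigraphs $M_a(J)$ in which $J$ is a vertex-disjoint union of $\lfloor n/k\rfloor$ stars on $k$ vertices each, together with one star on the remaining vertices, if any remain.
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{MT}}]\label{first}
Let $s\ge2$, $a\ge1$ and $0\le b\le s-2$ be integers, and let $q=a\binom s2+b$.
\begin{itemize}
\item (Extremal) For all $n\ge s$,
\[
a^{\binom n2}\le\expi(n,s,q)\le a^{\binom n2}\Big(\frac{a+1}{a}\Big)^{\lfloor bn/(b+1)\rfloor},
\]
so $\expi(s,q)=a$. If $b=0$, then $\calP(n,s,q)=\{\mathbb U_a(n)\}$. If $b=s-2$, then the upper bound is attained and $\mathbb U_{s-1,a}(n)\subseteq\calP(n,s,q)$, with equality when $s=3$.
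\item (Stability) Given $\delta>0$, there is $\epsilon>0$ such that for all large $n$, every $G\in F(n,s,q)$ with $P(G)>\expi(n,s,q)^{1-\epsilon}$ is $\delta$-close to $\mathbb U_a(n)$.
\end{itemize}
\end{theorem}

\subsection{The case $q=a\binom s2-t$ with $1\le t\le s/2$}

An \emph{$r$-partite Tur\'an graph} is a complete $r$-partite graph whose part sizes differ by at most one. If it has $m$ vertices, its number of edges is denoted $t_r(m)$. No $r$-partite graph on $m$ vertices has more edges, and
\begin{equation}\label{turan}
t_r(m+1)-t_r(m)=m-\Big\lfloor\frac mr\Big\rfloor,\qquad 2t_r(m)\le\Big(1-\frac1r\Big)m^2.
\end{equation}

\begin{definition}
For $a\ge2$, let $\mathbb T_{r,a}(n)$ consist of the multigraphs $M_{a-1}(T)$ with $T$ an $r$-partite Tur\'an graph on $[n]$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4]{MT}}]\label{second}
Let $s\ge2$, $a\ge2$ and $1\le t\le s/2$ be integers, and let $q=a\binom s2-t$ and $r=s-t$.
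\begin{itemize}
\item (Extremal) For all $n\ge s$ we have $\mathbb T_{r,a}(n)\subseteq\calP(n,s,q)$ and
\begin{equation}\label{value}
\expi(n,s,q)=(a-1)^{\binom n2}\Big(\frac a{a-1}\Big)^{t_r(n)},
\end{equation}
so $\expi(s,q)=(a-1)(\frac a{a-1})^{(r-1)/r}$. If $t=1$ or $n$ is large, then $\calP(n,s,q)=\mathbb T_{r,a}(n)$.
\item (Stability) Given $\delta>0$, there is $\epsilon>0$ such that for all large $n$, every $G\in F(n,s,q)$ with $P(G)>\expi(n,s,q)^{1-\epsilon}$ is $\delta$-close to a member of $\mathbb T_{r,a}(n)$.
\end{itemize}
\end{theorem}

The restriction $t\le s/2$ plays no part in our argument once $q$ is written in terms of $t_r(s)$. We therefore prove the following stronger statement, which also contains~\cite[Theorem 3.10]{DFT}.

\begin{theorem}\label{general}
Let $n\ge s>r\ge1$ and $a\ge2$ be integers, and let $q=(a-1)\binom s2+t_r(s)$.
\begin{itemize}
\item (Extremal) We have $\mathbb T_{r,a}(n)\subseteq\calP(n,s,q)$, and \eqref{value} holds.
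\item (Stability) Suppose that $s=r+1$ or $n\ge4rs$. If $G\in F(n,s,q)$ and $P(G)=e^{-L}\expi(n,s,q)$, then some $G'\in\mathbb T_{r,a}(n)$ satisfies $|\Delta(G,G')|\le Cn\sqrt L$. Here $C$ depends only on $a$ and $s$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{second}}

We first deduce Theorem~\ref{second} from Theorem~\ref{general}. For $r=s-t$ and $t\le s/2$, the $r$-partite Tur\'an graph on $s$ vertices has $t$ parts of size two and $s-2t$ parts of size one. Hence $t_r(s)=\binom s2-t$, and the two theorems concern the same $q$. This gives \eqref{value} and the inclusion $\mathbb T_{r,a}(n)\subseteq\calP(n,s,q)$. The value of $\expi(s,q)$ follows because $t_r(n)/\binom n2\to1-1/r$.

Taking $L=0$ shows that $\calP(n,s,q)=\mathbb T_{r,a}(n)$ when $t=1$ or $n\ge4rs$. Finally, if $P(G)>\expi(n,s,q)^{1-\epsilon}$, then $L\le\epsilon n^2\log a$. For $n\ge 4rs$, it follows that $G$ is $C\sqrt{\epsilon\log a}$-close to a member of $\mathbb T_{r,a}(n)$. \qed

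\section{Extremal Results}

We measure multiplicities from a base level $h\ge1$, which will be $a$ in Theorem~\ref{first} and $a-1$ in Theorem~\ref{general}. For $X\subseteq V$ and $z\in V\setminus X$, set
\[
e(X)=\sum_{xy\in\binom X2}(w(xy)-h),\qquad e(z,X)=\sum_{x\in X}(w(xz)-h).
\]
These are integers, possibly negative. We abbreviate $X\cup\{z\}$ to $X+z$ and $X\setminus\{v\}$ to $X-v$. Let
\[
H=\{xy:w(xy)>h\},\qquad R=\sum_{xy\in\binom V2}\operatorname{dist}\big(w(xy),\{h,h+1\}\big).
\]
Rounding each multiplicity to the nearer of $h$ and $h+1$ turns $G$ into $M_h(H)$, and the changes have total size $R$. Thus
\begin{equation}\label{round}
|\Delta(G,M_h(H))|\le R\qquad\text{and}\qquad e(V)-R\le|H|\le e(V)+R.
\end{equation}

\begin{lemma}\label{chord}
Let $\theta=\log\frac{h+1}h$. There is $c=c(h)>0$ such that, whenever $P(G)>0$,
\[
\log P(G)\le\binom n2\log h+\theta e(V)-cR.
\]
\end{lemma}

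\begin{proof}
The increments $\log(j+1)-\log j$ are strictly decreasing and equal $\theta$ at $j=h$. So for some $c>0$ they are at most $\theta-c$ for $j>h$, and at least $\theta+c$ for $1\le j<h$. Adding up the increments between $h$ and an integer $k\ge1$ gives
\[
\log k\le\log h+\theta(k-h)-c\operatorname{dist}(k,\{h,h+1\}).
\]
Apply this to each multiplicity and sum.
\end{proof}

The next two lemmas bound $e(V)$.

\begin{lemma}\label{average}
Let $\varphi(m)=t_r(m)$ with $1\le r<s$, or let $\varphi(m)=m-s+b$ with $0\le b\le s-2$. If $e(X)\le\varphi(|X|)$ whenever $|X|=s$, then the same holds whenever $|X|\ge s$.
\end{lemma}

\begin{proof}
Let $X$ be a smallest counterexample, of size $m>s$. Then
\[
(m-2)(\varphi(m)+1)\le(m-2)e(X)=\sum_{v\in X}e(X-v)\le m\varphi(m-1),
\]
which rearranges to
\begin{equation}\label{avg}
m\big(\varphi(m)-\varphi(m-1)+1\big)-2\varphi(m)\le2.
\end{equation}
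If $\varphi(m)=m-s+b$, the left side is $2(s-b)\ge4$, a contradiction.

Suppose $\varphi=t_r$. In the Tur\'an graph on $m$ vertices, the vertices in largest parts have degree $\varphi(m)-\varphi(m-1)$, and all others have degree one more. So the left side of \eqref{avg} counts the vertices in largest parts. As $m\ge r+2$, some part has size at least three or two parts have size two. The count is therefore at least three, again a contradiction.
\end{proof}

\begin{lemma}\label{sparse}
Let $n\ge s$ and $0\le b\le s-2$. If $e(X)\le b$ for every $s$-set $X$, then $e(V)\le\frac{b}{b+1}n$.
\end{lemma}

\begin{proof}
The case $b=0$ is Lemma~\ref{average} with $\varphi=t_1=0$. Let $b\ge1$ and use induction on $n$. If $n\le2s-2$, then
\[
(s-b)(b+1)=2s-2+(b-1)(s-b-2)\ge n,
\]
so Lemma~\ref{average} gives $e(V)\le n-(s-b)\le\frac b{b+1}n$.

Now let $n\ge2s-1$. Call a nonempty set $Y$ \emph{dense} if $e(Y)\ge\min\{|Y|-1,b+1\}$. Single vertices are dense, and $s$-sets are not. Take a largest dense set $Y$ of size $k\le s-1$. For each $z\notin Y$, the set $Y+z$ is not dense, so
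\[
e(Y+z)\le\min\{k-1,b\}\le e(Y).
\]
In particular $e(z,Y)\le0$ for all $z\notin Y$. Discarding all but one of these terms, say that of $z_0$, we get
\[
e(V)-e(V\setminus Y)=e(Y)+\sum_{z\notin Y}e(z,Y)\le e(Y+z_0)\le\min\{k-1,b\}\le\frac b{b+1}k.
\]
Since $n-k\ge s$, induction gives $e(V\setminus Y)\le\frac b{b+1}(n-k)$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{first} (Extremal).}
Take $h=a$. The lower bound comes from $\mathbb U_a(n)$. If $G\in F(n,s,q)$, then $e(V)\le\lfloor bn/(b+1)\rfloor$ by Lemma~\ref{sparse}, so Lemma~\ref{chord} gives the upper bound. It also shows that equality forces $R=0$ and $e(V)=\lfloor bn/(b+1)\rfloor$. That is, $G=M_a(H)$ with $|H|=\lfloor bn/(b+1)\rfloor$. For $b=0$ this means $G=\mathbb U_a(n)$.

Let $b=s-2$, and let $J$ be a star forest as in the definition of $\mathbb U_{s-1,a}(n)$. Any $s$ vertices meet at least two stars and so span at most $s-2$ edges of $J$. Moreover $|J|=n-\lceil n/(s-1)\rceil=\lfloor bn/(b+1)\rfloor$, so $M_a(J)$ attains the upper bound by \eqref{construction}. If $s=3$ and $G$ is extremal, then $H$ has $\lfloor n/2\rfloor$ edges, and no three vertices span two of them. So $H$ is a maximum matching and $G\in\mathbb U_{2,a}(n)$. \qed

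\medskip
\noindent{\bf Proof of Theorem \ref{general} (Extremal).}
Take $h=a-1$. Any $s$ vertices of an $r$-partite graph span at most $t_r(s)$ edges, so $\mathbb T_{r,a}(n)\subseteq F(n,s,q)$. By \eqref{construction}, its members have the product stated in \eqref{value}. Conversely, every $G\in F(n,s,q)$ has $e(V)\le t_r(n)$ by Lemma~\ref{average}, so by Lemma~\ref{chord} its product is no larger. \qed

\section{Stability}

\noindent{\bf Proof of Theorem \ref{first} (Stability).}
Take $h=a$ and $\epsilon<1$. The hypothesis gives $P(G)>a^{(1-\epsilon)\binom n2}$, and Lemma~\ref{sparse} gives $e(V)\le n$. Hence $cR\le\theta n+\epsilon n^2\log a$ by Lemma~\ref{chord}. By \eqref{round},
\[
|\Delta(G,\mathbb U_a(n))|\le R+|H|\le2R+n,
\]
which is at most $\delta n^2$ when $\epsilon$ is small and $n$ is large. \qed

\subsection{Proof of Theorem \ref{general} (Stability)}

Let $n,s,r,a,q$ be as in Theorem~\ref{general}, let $G\in F(n,s,q)$, and take $h=a-1$. Define the \emph{slack} of $X\subseteq V$ by
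\[
\sigma(X)=t_r(|X|)-e(X).
\]
By Lemma~\ref{average}, sets of at least $s$ vertices have nonnegative slack. The vertex set of a $K_{r+1}$ in $H$ has negative slack, because $t_r(r+1)=\binom{r+1}2-1$. We show that such a clique always lets us lower the slack substantially by deleting one vertex.

\begin{lemma}\label{delete}
If $|X|=m\ge4rs$ and $H[X]$ contains $K_{r+1}$, then some $v\in X$ satisfies
\[
\sigma(X-v)\le\sigma(X)-\frac m{2rs}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a largest subset of $X$ with negative slack. Put $y=|Y|$ and $j=-\sigma(Y)\ge1$, and note that $2\le y<s$. For $z\in X\setminus Y$ we have $\sigma(Y+z)\ge0$, so by \eqref{turan},
\[
e(z,Y)=e(Y+z)-e(Y)\le t_r(y+1)-t_r(y)-j=y-\lfloor y/r\rfloor-j.
\]
Write $d(v)=e(v,X-v)$. Then
\[
\sum_{v\in Y}d(v)=2e(Y)+\sum_{z\in X\setminus Y}e(z,Y)\le2(t_r(y)+j)+(m-y)\big(y-\lfloor y/r\rfloor-j\big).
\]
Since $m-y\ge2$, the right side is largest when $j=1$. Put $\alpha=1-1/r$. Using \eqref{turan} and $\lfloor y/r\rfloor+1\ge(y+1)/r$, we obtain
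\[
\sum_{v\in Y}d(v)\le\alpha y^2+2+(m-y)\Big(\alpha y-\frac1r\Big)=\alpha my+2-\frac{m-y}r.
\]
As $2\le y<s$, some $v\in Y$ has $d(v)\le\alpha m+1+\frac1r-\frac m{rs}$. Also $t_r(m)-t_r(m-1)\ge\alpha(m-1)$ by \eqref{turan}. Therefore
\[
\sigma(X)-\sigma(X-v)=t_r(m)-t_r(m-1)-d(v)\ge\frac m{rs}-2\ge\frac m{2rs}.\qedhere
\]
\end{proof}

The last lemma concerns simple graphs only.

\begin{lemma}[F\"uredi~\cite{Furedi}]\label{furedi}
Let $k\ge0$, and let $J$ be a $K_{r+1}$-free graph on $[n]$ with $|J|\ge t_r(n)-k$. Then $|J\triangle T|\le3k+3rn\sqrt k$ for some $r$-partite Tur\'an graph $T$ on $[n]$.
\end{lemma}

\begin{proof}
Let $W_1=[n]$. Given $W_i$, let $W_{i+1}$ be the neighborhood in $J[W_i]$ of a vertex of maximum degree in $J[W_i]$, or $\emptyset$ if $W_i=\emptyset$. Since $J$ is $K_{r+1}$-free, $W_{r+1}=\emptyset$. So the sets $V_i=W_i\setminus W_{i+1}$, $1\le i\le r$, partition $[n]$. Let $K$ be the complete $r$-partite graph with these parts, and let $I=|J\setminus K|$ be the number of edges of $J$ inside the parts.

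The degrees in $J[W_i]$ of the vertices of $V_i$ add up to at most $|V_i||W_{i+1}|$. Summing over $i$ counts the edges of $J$ inside parts twice and its other edges once, so
\[
t_r(n)-k+I\le|J|+I\le|K|\le t_r(n).
\]
Hence $I\le k$ and $|K|\ge t_r(n)-k$, and $|J\triangle K|=2I+|K|-|J|\le3k$.

Let $g$ be the difference between the largest and smallest part sizes. If $g\le1$, take $T=K$. Otherwise, moving $\lfloor g/2\rfloor$ vertices from a largest part to a smallest would increase $|K|$ by $\lfloor g^2/4\rfloor\ge g^2/9$, so $g\le3\sqrt k$. We can balance the partition by moving at most $rg$ vertices, and this changes at most $rgn\le 3rn\sqrt k$ pairs.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general} (Stability).}
Implied constants depend only on $a$ and $s$. We may assume $L\le n^2$, since otherwise the bound is trivial. Lemma~\ref{chord} and \eqref{value} give $L\ge\theta\sigma(V)+cR$. Both terms are nonnegative, so
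\begin{equation}\label{loss}
\sigma(V)+R=O(L).
\end{equation}

We claim that $H$ has a $K_{r+1}$-free subgraph $J$ with $|H\setminus J|=O(\sigma(V))$. If $s=r+1$, no $(r+1)$-set has negative slack, so we can take $J=H$. Otherwise $n\ge4rs$. Starting from $X=V$, delete the vertex given by Lemma~\ref{delete} for as long as that lemma applies. A deletion from an $m$-set removes fewer than $m$ edges of $H$ and lowers the slack by at least $m/(2rs)$. The slack stays nonnegative, as $|X|\ge4rs-1\ge s$ throughout. So at most $2rs\,\sigma(V)$ edges are removed in all. If the final set $X$ spans no $K_{r+1}$, take $J=H[X]$. If it does span one, then $|X|<4rs$, so at least one deletion took place and $\sigma(V)\ge1$. In that case we discard the remaining $O(1)$ edges too and take $J=\emptyset$. This proves the claim.

We regard $J$ as a graph on $[n]$. By \eqref{round} and \eqref{loss},
\[
|J|\ge e(V)-R-|H\setminus J|=t_r(n)-\sigma(V)-R-|H\setminus J|\ge t_r(n)-O(L).
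\]
Lemma~\ref{furedi} now gives a Tur\'an graph $T$ with $|J\triangle T|=O(L+n\sqrt L)$. Then $G'=M_{a-1}(T)$ lies in $\mathbb T_{r,a}(n)$, and since $L\le n^2$,
\[
|\Delta(G,G')|\le R+|H\setminus J|+|J\triangle T|=O(L+n\sqrt L)=O(n\sqrt L).
\]
This completes the proof. \qed

\end{document}
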